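\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal tori and lattice points outside planks]{Eigenvalue optimisation on flat tori, uniformly in the dimension, and lattice points outside planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

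\begin{abstract}
We study the flat $d$-dimensional tori of unit volume that maximise the $k$th eigenvalue of the Laplacian. Lagac\'e proved that they degenerate as $k\to\infty$ when $d\le 10$. We describe them in every dimension and for every $k\ge\max(d,k_0)$, where $k_0$ is an absolute constant. Throughout this range the first $k$ eigenvalues of a maximiser are exactly those of a circle, and the maximum is $4\pi^2\gamma_{d-1}^{1-1/d}(k/2+\theta)^{2/d}$, where $0\le\theta\le1$ and $\gamma_{d-1}$ is Hermite's constant. Extending this formula to indices $k=o(d)$ would improve Mordell's inequality between consecutive Hermite constants by an unbounded factor. For fixed $d$ and large $k$ we show that the maximum is an algebraic function of $\lceil k/2\rceil$. We compute it, together with the unique maximiser, in dimensions $9$ and $10$. The main tool is a plank theorem for lattice points, proved by means of nodal domains.
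\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T$ be a flat torus of dimension $d$, and let
\[
0=\lambda_0(\T)<\lambda_1(\T)\le\lambda_2(\T)\le\dotso
\]
be its Laplace eigenvalues, listed with multiplicity. The positive ones come in pairs, $\lambda_{2m-1}=\lambda_{2m}$, and throughout the paper we write $m=\lceil k/2\rceil$.

\subsection{Eigenvalue optimisation in all dimensions}

We are interested in
\[
\Lambda^\star_{k,d}:=\sup_{\T}\Lambda_k(\T),\qquad \Lambda_k(\T):=\Vol(\T)^{2/d}\lambda_k(\T),
\]
where the supremum is over flat $d$-tori. For $k=1$ this is the lattice sphere packing problem: $\Lambda^\star_{1,d}=4\pi^2\gamma_d$, where $\gamma_d$ is Hermite's constant.

For the analogous problem on cuboids, optimisers converge to the cube as $k\to\infty$ \cite{AF,GL}. Lagac\'e \cite{Lagace} showed that tori behave differently. He proved that a maximiser $\T_k^\star$ of unit volume always exists, and that for $2\le d\le10$ the maximisers degenerate, with
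\begin{equation}\label{eq:lagace}
k^{-(d-1)^2/d}\ll\inj(\T_k^\star)\ll k^{-1/d}.
\end{equation}
Kao, Lai and Osting \cite{KLO} had conjectured what the maximisers are for $d=2$. Kao, Osting and Turner \cite{KOT} later found candidates for all $d\le8$ numerically, and reported that they could not identify the same structure in higher dimensions.

Our main theorem does not require $d$ to be fixed while $k$ grows. Apart from an absolute constant, it only asks that the index be at least the dimension.

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all $d\ge2$ and all $k\ge\max(d,k_0)$.
\begin{enumerate}
\item The maximum satisfies
\begin{equation}\label{eq:value}
m\le\gamma_{d-1}^{-\frac{d-1}2}\left(\frac{\Lambda^\star_{k,d}}{4\pi^2}\right)^{\frac d2}\le m\left(1-\frac1{4m^2}\right)^{-\frac{d-1}2}\le\frac k2+1 .
\end{equation}
\item Every maximiser $\T$ admits a Riemannian submersion onto a circle, and $\lambda_0(\T),\dotsc,\lambda_k(\T)$ are the corresponding eigenvalues of that circle. The fibre is a flat $(d-1)$-torus $F$ with $\Lambda_1(F)\ge\left(1-\frac1{4m^2}\right)\Lambda^\star_{1,d-1}$.
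\item Every maximiser $\T$ satisfies $3\le\inj(\T)\sqrt{\lambda_k(\T)}\le4\gamma_{d-1}$.
\end{enumerate}
\end{thm}

Here the injectivity radius is half the length of a shortest closed geodesic. For fixed $d$, the theorem replaces \eqref{eq:lagace} with $\inj(\T^\star_k)\asymp k^{-1/d}$, without restriction on the dimension.

\begin{rem}
The range of $k$ is tied to a classical question. Put $\kappa_d=\gamma_d^{d/2}\gamma_{d-1}^{-(d-1)/2}$. Since $\Lambda^\star_{k,d}\ge\Lambda^\star_{1,d}$, the upper bound $k/2+1$ in \eqref{eq:value} can only hold if $\kappa_d\le k/2+1$. We have $\kappa_2\cdots\kappa_d=\gamma_d^{d/2}$ and $\gamma_d\asymp d$, so $\kappa_d\gg\sqrt d$ for infinitely many $d$. The threshold for this upper bound must therefore grow with the dimension. In the other direction, Mordell's inequality \cite{Mordell} says that $\kappa_d\le\gamma_d$, and we know of no bound of smaller order. A threshold $o(d)$ would give $\kappa_d=o(\gamma_d)$.

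We do not compute $k_0$. We also leave open the indices $k<\max(d,k_0)$, which include the packing problem itself.
\end{rem}

\subsection{Exact maximisers}

When $d$ is fixed and $k$ is large, the gap in \eqref{eq:value} can be closed.

\begin{thm}\label{thm:poly}
For every $d\ge2$ there is a polynomial $P_d\in\Q[t]$ of degree less than $d$ such that, for $k$ large enough in terms of $d$,
\[
\Lambda^\star_{k,d}=4\pi^2\left(\frac{m^2}{P_d(m^{-2})}\right)^{1/d}.
\]
Up to scaling, the dual lattice of any maximiser then has a Gram matrix $G_0+m^{-2}G_1$, where $(G_0,G_1)$ belongs to a finite list of pairs of rational matrices depending only on $d$.
\end{thm}

The candidates of \cite{KOT} have Gram matrices of this form. We find the maximisers in the two dimensions that are covered by \eqref{eq:lagace} but not by \cite{KOT}. Let $\sL_8=E_8$ be the set of points of $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and let $\sL_9=E_8+\Z(e_1+e_9)\subset\R^9$ be the laminated lattice. Put
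\[
y^{(8)}=e_1\in\R^8,\qquad y^{(9)}=\tfrac13(1,1,1,1,1,1,1,-1,2)\in\R^9 .
\]

\begin{thm}\label{thm:nineten}
For all sufficiently large $k$,
\[
\Lambda^\star_{k,9}=8\pi^2\left(\frac{m^4}{2m^2-1}\right)^{1/9},\qquad
\Lambda^\star_{k,10}=8\pi^2\left(\frac{3m^4}{6m^2-4}\right)^{1/10}.
\]
In both dimensions the maximiser is unique up to isometry and scaling. Its dual lattice is generated by $\sL_{d-1}\subset\R^{d-1}$ and a vector of length $\sqrt2/m$ whose orthogonal projection on $\R^{d-1}$ is $m^{-2}y^{(d-1)}$.
\end{thm}

The case $d=10$ relies on the computer-assisted solution of the lattice packing problem in dimension $9$ by Dutour Sikiri\'c and van Woerden \cite{DSvW}.

\subsection{Lattice points inside balls and outside planks}

We write $\abs\Gamma$ for the determinant of a lattice, $\Gamma^*$ for its dual, and $B$ for the open unit ball. The eigenvalues of $\R^d/\Gamma^*$ are the numbers $4\pi^2\abs x^2$ with $x\in\Gamma$, and its volume is $\abs\Gamma^{-1}$. Call $\Gamma\subset\R^d$ \emph{$m$-admissible} if
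\[
\#(\Gamma\cap B)\le2m-1,
\]
that is, if $\lambda_k(\R^d/\Gamma^*)\ge4\pi^2$. Call it \emph{$m$-optimal} if it has the least determinant among such lattices. Up to scaling, the maximisers of $\Lambda_k$ are the tori $\R^d/\Gamma^*$ with $\Gamma$ $m$-optimal, and for these lattices
\begin{equation}\label{eq:dictionary}
\Lambda^\star_{k,d}=4\pi^2\abs\Gamma^{-2/d}.
\end{equation}

\begin{thm}[Lattice version of Theorem \ref{thm:main}]\label{thm:lattice}
There is an absolute constant $m_0$ such that, if $m\ge m_0$ and $2\le d\le2m$, every $m$-optimal lattice $\Gamma\subset\R^d$ contains a vector $v$ with $\abs v=1/m$ and $\Gamma\cap B\subset\Z v$.
\end{thm}

We deduce this from the next result, which produces a short point of a translated lattice outside a given family of planks. Its constant $M$ does not depend on the dimension.

\begin{thm}\label{thm:planks}
For every $\eps\in(0,1)$ there is $M>0$ with the following property. Let $L\subset\R^n$ be a lattice, $\sigma>0$ and $R\ge M\sigma$. For $i$ in a finite set, let $\ell_i\in L\setminus\set0$, let $h_i\ge0$, and let $a_i\ge1$ be an integer. Suppose that
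\begin{enumerate}[\upshape(i)]
\item every primitive vector of $L$ shorter than $(1+\eps)/\sigma$ equals $\pm\ell_i$ for some $i$ with $h_i\ge M$;
\item $\sigma\left(\sum_ia_i+\frac n2+1\right)\le\pi R$;
\item $h_i\le R\abs{\ell_i}\sin\frac{(a_i-1)\sigma}{2R}$ for every $i$.
\end{enumerate}
Then every translate of $L^*$ contains a point $\xi$ with $\abs\xi<(1+\eps)R$ and $\abs{\xi\cdot\ell_i}>h_i$ for all $i$.
\end{thm}

By (ii), the angles in (iii) lie in $[0,\pi/2)$.

\subsection{Plan of the paper and ideas of the proofs}

Section \ref{sec:facts} collects the results that we quote. In Section \ref{sec:optimal} we prove Theorem \ref{thm:lattice}, assuming Theorem \ref{thm:planks}. Following the idea behind Mordell's inequality, we cut an optimal lattice with a hyperplane $\xi^\perp$, where $\xi\in\Gamma^*$. If $\xi^\perp$ missed all nonzero points of $\Gamma\cap B$ and $\abs\xi<m$, the section would be denser than the densest lattice in dimension $d-1$. Theorem \ref{thm:planks} provides such a $\xi$ unless $\Gamma$ has a vector of length $O(1/m)$. In that case we project along this vector and use Bang's lemma \cite{Bang}, which was applied to lattice packings by Ball \cite{Ball}.

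In Section \ref{sec:tori} we deduce Theorems \ref{thm:main} and \ref{thm:poly}, and in Section \ref{sec:nineten} we prove Theorem \ref{thm:nineten}.

Theorem \ref{thm:planks} is proved in Section \ref{sec:planks}. It is a lattice counterpart of the zone theorem of Jiang and Polyanskii \cite{JP}. We borrow from the polynomial approach to that theorem \cite{OM,GKP} the idea of replacing a zone with equally spaced zeros of a polynomial. We then select a nodal domain with small Dirichlet eigenvalue, and use the fact that a convex set with small Dirichlet eigenvalue contains a lattice point. For balls, this fact is a transference bound going back to Yudin \cite{Yudin}.

\section{Some facts about lattices and sumsets}\label{sec:facts}

General references for lattices are \cite{Cassels,CS,Martinet}. Let $\mu_1(L)\le\dotso\le\mu_n(L)$ be the successive minima of a lattice $L\subset\R^n$, and put $\Delta_n=\gamma_n^{-n/2}$. This is the least determinant of a lattice with $\mu_1\ge1$. Minkowski's second theorem for the ball states that
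\begin{equation}\label{eq:mink}
\abs L\ge\Delta_n\,\mu_1(L)\cdots\mu_n(L).
\end{equation}
We also use the elementary inequality $\mu_1(L^*)\mu_n(L)\ge1$.

A lattice is \emph{critical} if $\mu_1(L)=1$ and $\abs L=\Delta_n$. By the theorems of Korkine--Zolotarev and Voronoi, there are finitely many critical lattices in each dimension up to isometry, and their Gram matrices are rational. For $n=8$ and $n=9$ the densest lattice is $\sL_n$, see \cite{CK} and \cite{DSvW}. Thus the critical lattice is $2^{-1/2}\sL_n$, and $\Delta_n^2=2^{-n}$.

If $\xi\in\Gamma^*$ is nonzero, then $\Gamma\cap\xi^\perp$ is a lattice in $\xi^\perp$ of determinant at most $\abs\xi\abs\Gamma$. If $v\in\Gamma$ is primitive, the orthogonal projection $L$ of $\Gamma$ on $v^\perp$ is a lattice with $\abs L=\abs\Gamma/\abs v$ and $L^*=\Gamma^*\cap v^\perp$. The vectors $\xi\in\Gamma^*$ with $\xi\cdot v=1$ are then the vectors $v/\abs v^2+\xi'$, where $\xi'$ runs over a translate of $L^*$ in $v^\perp$.

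We need one consequence of two standard results in additive combinatorics.

\begin{lem}\label{lem:additive}
For all $\delta,s_0>0$ there is $C$, independent of $d$, with the following property. Let $\Gamma\subset\R^d$ be a lattice with $\mu_1(\Gamma)\ge s_0$, and let $Y=\set{x\in\Gamma:\abs x<0.7}$. If $\#Y\ge\delta\,\#(\Gamma\cap B)$, then $\#Y\le C$.
\end{lem}

\begin{proof}
At least half of the pairs $(x,y)\in Y^2$ satisfy $x\cdot y\le0$, and for those $x+y\in\Gamma\cap B$. By the Cauchy--Schwarz inequality, $x+y=x'+y'$ has at least $\frac\delta4(\#Y)^3$ solutions in $Y$. The Balog--Szemer\'edi theorem \cite{BS} then gives $C_1=C_1(\delta)$ and $Y'\subset Y$ with $\#Y'\ge\#Y/C_1$ and $\#(Y'+Y')\le C_1\#Y'$. If $Y'$ has affine dimension $D$, Freiman's lemma \cite[Lemma 5.13]{TV} gives
\[
\#(Y'+Y')\ge(D+1)\#Y'-\tfrac12D(D+1)\ge\tfrac12(D+1)\#Y'.
\]
Hence $D\le2C_1$. The set $Y'$ is $s_0$-separated and has diameter less than $2$, so $\#Y'\le(1+4/s_0)^{D}$.
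\end{proof}

\section{Optimal lattices}\label{sec:optimal}

\subsection{Lattice points above a line}

Let $v$ be a shortest nonzero vector of $\Gamma$, suppose that $s=\abs v<1$, and let $L$ be the projection of $\Gamma$ on $v^\perp$. For a primitive $\ell\in L$, let $\nu_1(\ell)$ be the number of points of $\Gamma\cap B$ that project to $\ell$. Let $\nu(\ell)$ be the number that project to positive multiples of $\ell$. Write $w(r)=\sqrt{1-r^2}$.

\begin{lem}\label{lem:lines}
Suppose that $\nu=\nu(\ell)\ge1$, and put $r=\abs\ell$, $\nu_1=\nu_1(\ell)$. Then $\nu_1\ge1$,
\begin{equation}\label{eq:lines}
\abs{\nu_1-\frac{2w(r)}s}\le1\qquad\text{and}\qquad sr\nu\ge\max\set{w(r),\frac\pi2-2r}-s.
\end{equation}
Moreover, if $x\in\Gamma\cap B$ projects to $j\ell$ with $j\ge1$, then $\abs{x\cdot v}/s^2\le j\nu_1/2$.
\end{lem}

\begin{proof}
For $jr<1$, the points above $j\ell$ form a progression of step $s$ on a line that meets $B$ in a chord of length $2w(jr)$. This gives the first estimate in \eqref{eq:lines}. It also gives $\nu_1\ge1$ when $r<1/2$, while $\nu_1=\nu$ when $r\ge1/2$. Summing over $j$,
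\[
\nu\ge\frac2s\sum_{1\le j<1/r}w(jr)-\frac1r .
\]
Comparison with an integral shows that the sum is at least $\frac\pi{4r}-1$. By concavity, $w(jr)\ge w(r)\frac{1-jr}{1-r}$, and the trapezoidal rule for a convex function gives $\sum_{j\ge1}(1-jr)_+\ge\frac{1-r}{2r}$. So the sum is also at least $\frac{w(r)}{2r}$, and \eqref{eq:lines} follows.

Let $c=x\cdot v/s^2$. Changing the sign of $v$ if needed, assume $c\ge0$. If $j=1$ and $c>\nu_1/2$, the $\nu_1+1$ points $x,x-v,\dotsc,x-\nu_1v$ all lie in $B$, which is impossible. If $j\ge2$, then $c<w(r)/s\le(\nu_1+1)/2\le j\nu_1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

Consider a sequence of $m$-optimal lattices $\Gamma\subset\R^d$ with $m\to\infty$, where $d$ may vary subject to $2\le d\le2m$. It is enough to show that the conclusion holds eventually along every such sequence. Limits and $o(1)$ terms refer to this sequence, and are uniform in the lattice vectors involved.

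Put $n=d-1$, let $v$ be a shortest nonzero vector of $\Gamma$, and let $s=\abs v$. The orthogonal sum of $m^{-1}\Z$ and a critical lattice is $m$-admissible, so
\begin{equation}\label{eq:competitor}
m\abs\Gamma\le\Delta_n.
\end{equation}
If $\xi\in\Gamma^*$ and $0<\abs\xi<m$, the section $\Gamma\cap\xi^\perp$ therefore has determinant less than $\Delta_n$. Hence
\begin{equation}\label{eq:star}
\text{every $\xi\in\Gamma^*$ with $0<\abs\xi<m$ is orthogonal to a nonzero point of $\Gamma\cap B$.}
\end{equation}
We will apply Theorem \ref{thm:planks} twice, with $\eps=0.01$, the corresponding $M$, and $R=0.99m$. Note that $(1+\eps)R=0.9999m$ and $\pi R>3.11m$.

\smallskip
\emph{Step 1: $s\to0$.} Suppose that $s\ge s_0>0$ along a subsequence. By Lemma \ref{lem:additive}, only $o(m)$ vectors of $\Gamma$ are shorter than $0.7$. Take $\sigma=3/2$, so that $(1+\eps)/\sigma<0.7$. Let the $\ell_i$ represent, up to sign, the vector $v$ and the primitive vectors in $\Gamma\cap B$. There are at most $m$ of them. Set
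\[
(h_i,a_i)=\begin{cases}(0,1)&\text{if }\abs{\ell_i}\ge0.7,\\ \left(M,\ 1+\lceil\pi M/(\sigma s_0)\rceil\right)&\text{if }\abs{\ell_i}<0.7.\end{cases}
\]
Condition (i) holds for the lattice $\Gamma$. Since $\sum a_i\le(1+o(1))m$ and $d\le2m$, the left-hand side of (ii) is at most $(3+o(1))m$, so (ii) holds eventually. Condition (iii) follows from $\sin\theta\ge2\theta/\pi$. Theorem \ref{thm:planks} gives $\xi\in\Gamma^*$ with $\abs\xi<m$ that is orthogonal to none of the $\ell_i$. This contradicts \eqref{eq:star}.

\smallskip
From now on, $L$ is the projection of $\Gamma$ on $v^\perp$, and the $\ell_i$ represent up to sign the primitive vectors of $L$ with $\nu(\ell_i)\ge1$. Put $N=\sum_i\nu(\ell_i)$. The set $\Gamma\cap B$ has $2N$ points outside $\Z v$ and at least $2/s-1$ points in $\Z v$, so
\begin{equation}\label{eq:count}
m\ge\frac1s+N.
\end{equation}

\emph{Step 2: $ms$ is bounded.} Suppose that $ms\to\infty$ along a subsequence. We apply Theorem \ref{thm:planks} to $L$, with
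\[
\sigma=1.03,\qquad h_i=\tfrac12\nu_1(\ell_i),\qquad a_i=2\nu(\ell_i).
\]
We have $(1+\eps)/\sigma<0.99$. A primitive vector shorter than $0.99$ has $\nu_1\ge2w(0.99)/s-1\to\infty$, so (i) holds eventually. So does (ii), whose left-hand side is at most $1.03(3m+1)$. Dropping the index $i$ and writing $r=\abs\ell$, condition (iii) reads
\begin{equation}\label{eq:arcsin}
R\arcsin\frac h{rR}\le1.03\left(\nu-\tfrac12\right).
\end{equation}
We check it using \eqref{eq:lines}.
\begin{itemize}
\item If $r\ge0.99$, then $h/r=\nu/(2r)\le1.011(\nu-\frac12)$.
\item If $0.01\le r<0.99$, then $\nu\to\infty$ and $\frac hr\le\frac{w(r)+s/2}{w(r)-s}\,\nu=(1+o(1))\nu$.
\item If $r<0.01$, then $\nu\to\infty$ and eventually $\frac hr\le\frac{1+s}{1.55-s}\,\nu\le0.646\,\nu<R$.
\end{itemize}
In the first two cases $h/(rR)\le200/(sR)\to0$, so the left-hand side of \eqref{eq:arcsin} is $(1+o(1))h/r$. In the third case it is at most $\frac\pi2\cdot0.646\,\nu<1.02\,\nu$. Thus \eqref{eq:arcsin} holds eventually.

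We obtain a vector $\xi=v/s^2+\xi'\in\Gamma^*$ with $\xi'\in v^\perp$, $\abs{\xi'}<0.9999m$ and $\abs{\xi'\cdot\ell_i}>h_i$ for all $i$. Since $1/s=o(m)$, eventually $\abs\xi<m$. We have $\xi\cdot v=1$. If $x\in\Gamma\cap B$ projects to $\pm j\ell_i$ with $j\ge1$, Lemma \ref{lem:lines} gives
\[
\abs{\xi\cdot x}\ge j\abs{\xi'\cdot\ell_i}-\abs{x\cdot v}/s^2>0 .
\]
This again contradicts \eqref{eq:star}.

\smallskip
\emph{Step 3: eventually $N=0$.} Let $z=ms-1$. It is bounded by Step 2, and $z\ge sN$ by \eqref{eq:count}. Put $r_i=\abs{\ell_i}$ and $b_i=w(r_i)/r_i$. We claim that
\[
b_i\le\frac{s\,\nu(\ell_i)}{1-\sqrt s}.
\]
If $w(r_i)\ge\sqrt s$, this follows from the second estimate in \eqref{eq:lines}. Otherwise $r_i\ge1-\sqrt s$, and the first estimate gives $w(r_i)\le s\,\nu(\ell_i)$.

Following Bang, choose signs so that $y=\sum_i\pm b_i\ell_i/r_i$ is as long as possible. Reversing the $i$th sign does not increase $\abs y$, which gives $\abs{y\cdot\ell_i}\ge b_ir_i=w(r_i)$. The quadratic form $\abs\ell^2+(y\cdot\ell)^2$ is therefore at least $1$ at each $\pm\ell_i$. Any other primitive $\ell\in L$ has no point of $\Gamma\cap B$ above it, so $\abs\ell^2\ge1-s^2/4$. With this form, $L$ has determinant $\abs L(1+\abs y^2)^{1/2}$, and consequently
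\[
\abs L^2\left(1+\abs y^2\right)\ge\left(1-s^2/4\right)^n\Delta_n^2 .
\]
By \eqref{eq:competitor}, $\abs L\le\Delta_n/(1+z)$. Also $\abs y\le(1+o(1))z$ and $ns^2/4\le s(1+z)/2$. Thus
\[
1+(1+o(1))z^2\ge(1+z)^2\left(1-\tfrac12s(1+z)\right).
\]
As $z$ is bounded, this gives $(2-o(1))z\le\frac12s(1+z)^3$. It follows first that $z\to0$, and then that eventually $z<s$. Since $z\ge sN$, we get $N=0$, that is, $\Gamma\cap B\subset\Z v$.

\smallskip
\emph{Step 4: eventually $s=1/m$.} We have $s\ge1/m$ by \eqref{eq:count}. Suppose that $s>1/m$. For small $t>0$, multiply lengths by $(1-t)^{1/2}$ along $v$ and by $\big(1+\frac{ts^2}{4-s^2}\big)^{1/2}$ along $v^\perp$. Above each nonzero $\ell\in L$, the lattice point closest to the origin remains the closest. Its component along $v$ has length at most $s/2$, and $\abs\ell^2\ge1-s^2/4$, so its length does not decrease. The new lattice is thus $m$-admissible for small $t$. The square of its determinant is
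\[
\abs\Gamma^2\left(1-\frac{4-ds^2}{4-s^2}\,t+O(t^2)\right).
\]
Since $ds^2\le2ms^2\to0$, this contradicts optimality. \qed

\section{From lattices to tori}\label{sec:tori}

\subsection{Proof of Theorem \ref{thm:main}}

Take $k_0=2\max(m_0,6)$. Scale a maximiser so that it is $\T=\R^d/\Gamma^*$ with $\Gamma$ $m$-optimal. Let $v$ be as in Theorem \ref{thm:lattice}, let $L$ be the projection of $\Gamma$ on $v^\perp$, and put $n=d-1$ and $\rho^2=1-\frac1{4m^2}$. Above each point of $L$ there is a point of $\Gamma$ within distance $\frac1{2m}$ of $v^\perp$. Together with \eqref{eq:competitor}, this gives
\begin{equation}\label{eq:fibre}
\mu_1(L)\ge\rho,\qquad\rho^n\Delta_n\le\abs L=m\abs\Gamma\le\Delta_n .
\end{equation}
Since $\rho^n\ge\rho^{2m}\ge1-\frac1{4m}$, we have $m\rho^{-n}\le m+\frac13$. Part (1) now follows from \eqref{eq:dictionary}.

The map $\xi\mapsto m\,\xi\cdot v$ induces a Riemannian submersion $\T\to\R/m\Z$ with fibre $F=v^\perp/L^*$. By Theorem \ref{thm:lattice}, $\lambda_j(\T)=4\pi^2\lceil j/2\rceil^2/m^2$ for $j\le2m$, and these are the eigenvalues of $\R/m\Z$. Also $\Lambda_1(F)=4\pi^2\mu_1(L)^2\abs L^{-2/n}\ge4\pi^2\rho^2\gamma_n$. This proves (2).

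Finally, $\inj(\T)\sqrt{\lambda_k(\T)}=\pi\mu_1(\Gamma^*)$. By \eqref{eq:mink} and \eqref{eq:fibre} we have $\mu_n(L)\le\rho^{1-n}$, so
\[
\tfrac{23}{24}\le\rho^{n-1}\le\mu_1(L^*)\le\gamma_n^{1/2}\abs L^{-1/n}\le\gamma_n/\rho .
\]
The vectors of $\Gamma^*\setminus L^*$ have length at least $m$, and (3) follows. \qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{sec:data}

Fix $d$, and write $n=d-1$, $t=m^{-2}$ and $H[\ell]=H\ell\cdot\ell$. Choose one lattice, with a basis, in each isometry class of critical lattices in $\R^n$. A \emph{gluing} is a triple $(L,H,\phi)$, where $L$ is one of these lattices, $H$ is a symmetric matrix, $\phi\in\R^n$, and
\begin{equation}\label{eq:gluing}
H[\ell]\le\dist(\phi\cdot\ell,\Z)^2\qquad\text{for all $\ell\in L$ with $\abs\ell=1$.}
\end{equation}
It defines a quadratic form on $L\oplus\Z$,
\[
q_t(\ell,j)=\abs\ell^2-tH[\ell]+t(j+\phi\cdot\ell)^2 .
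\]
For a fixed gluing and large $m$, this form is positive definite, and it is at least $1$ whenever $\ell\ne0$. Indeed, this is \eqref{eq:gluing} when $\abs\ell=1$, and the other nonzero lengths in $L$ are bounded away from $1$. So $q_t$ defines an $m$-admissible lattice. The square of its determinant is $tP(t)$, where
\[
P(t)=\Delta_n^2\det(I-tH).
\]

We claim that there is a finite set of gluings, rational in the chosen bases, which yields all $m$-optimal lattices for large $m$. Let $\Gamma$ be $m$-optimal. By \eqref{eq:fibre} and Mahler's compactness theorem, its projection on $v^\perp$ is isometric to one of the chosen lattices $L$, equipped with a form $\abs\ell^2-tH[\ell]$ such that $tH\to0$ as $m\to\infty$. Lift the chosen basis to vectors of $\Gamma$ as close to $v^\perp$ as possible. This identifies $\Gamma$ with $(L\oplus\Z,q_t)$, with $\phi$ bounded independently of $m$. Condition \eqref{eq:gluing} holds by Theorem \ref{thm:lattice}.

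Let $\mathcal A$ be the set of $(\ell,j)$ with $\ell\ne0$ and $q_t(\ell,j)=1$. For large $m$ its elements have $\abs\ell=1$. They also have $\abs{j+\phi\cdot\ell}\le\frac12$, since $q_t(\ell,j\pm1)\ge1$. So there are finitely many possibilities for $\mathcal A$. With $S=\phi\phi^{\top}-H$, we have
\begin{equation}\label{eq:system}
S[\ell]+2j\,\phi\cdot\ell+j^2=0\qquad\text{for }(\ell,j)\in\mathcal A .
\end{equation}
This linear system for $(S,\phi)$ has integer coefficients in the chosen basis, and does not involve $t$. If it had a second solution, there would be a nonzero quadratic form $q'$ vanishing on $\mathcal A$ and at $(0,1)$. Both $q_t+\delta q'$ and $q_t-\delta q'$ would be $m$-admissible for small $\delta>0$. By strict concavity of $\log\det$, one of them would have smaller determinant than $q_t$. Hence the solution of \eqref{eq:system} is unique, and therefore rational. This proves the claim and the statement on Gram matrices.

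Among the finitely many polynomials $P$ so obtained, one is the least on some interval $(0,t_0)$. This is $P_d$, by \eqref{eq:dictionary}. \qed

\begin{rem}\label{rem:trace}
Every gluing yields $m$-admissible lattices for large $m$, and $P(t)=\Delta_n^2(1-t\tr H+O(t^2))$. Hence, for large $m$, the optimal lattices come from gluings that maximise $\tr H$ among all gluings.
\end{rem}

\section{Dimensions nine and ten}\label{sec:nineten}

Let $n\in\set{8,9}$. In terms of $K=2H$ and $y=\sqrt2\phi$, condition \eqref{eq:gluing} becomes
\begin{equation}\label{eq:K}
K[x]\le\dist(y\cdot x,2\Z)^2\qquad\text{for all $x\in\sL_n$ with $\abs x^2=2$.}
\end{equation}
These vectors $x$ are the roots of $E_8$ and the roots $\pm e_i\pm e_j$ of $D_n$. The isometry class of $q_t$ is unchanged if we translate $y$ by $2\sL_n^*$, or apply an automorphism of $\sL_n$ to $(K,y)$. We call pairs related in this way \emph{equivalent}. The lattice $2\sL_n^*$ contains $2D_8$ and $(1,\dotsc,1)$, and also $2e_9$ if $n=9$. The automorphisms include permutations and even sign changes of the first eight coordinates, and the sign change of the ninth.

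\begin{lem}\label{lem:trace}
If $(K,y)$ satisfies \eqref{eq:K}, then $\tr K\le|y^{(n)}|^2$. Equality holds exactly when $(K,y)$ is equivalent to $(y^{(n)}y^{(n)\top},y^{(n)})$.
\end{lem}

We have $|y^{(8)}|^2=1$ and $|y^{(9)}|^2=\frac43$. By Remark \ref{rem:trace}, the lemma gives $P_9=2^{-8}(1-\frac t2)$ and $P_{10}=2^{-9}(1-\frac{2t}3)$. The optimal form is $\abs\ell^2+t(j^2+2j\phi\cdot\ell)$, which after scaling lengths by $\sqrt2$ is the lattice in Theorem \ref{thm:nineten}. So that theorem follows from the lemma.

One checks that $|y^{(n)}\cdot x|\le1$ for all $x$ in \eqref{eq:K}. For $y=y^{(n)}$ the constraints thus read $K[x]\le(y\cdot x)^2$. Summing over the roots of $D_n$, which determine a quadratic form, gives $\tr K\le\abs y^2$, with equality exactly for $K=yy^\top$. It remains to show that $\tr K\ge|y^{(n)}|^2$ forces $y=y^{(n)}$ up to equivalence.

\subsection{Bounds from root systems}

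Suppose that $z\cdot x\in2\Z$ for all $x$ in a root system of full rank consisting of vectors from \eqref{eq:K}. On each irreducible component, $\sum xx^\top$ is a multiple of the orthogonal projection on its span. Hence $I=\sum c_xxx^\top$ with $c_x>0$, and
\begin{equation}\label{eq:good}
\tr K=\sum c_xK[x]\le\sum c_x\big((y-z)\cdot x\big)^2=\abs{y-z}^2.
\end{equation}
This applies to the following points, where the root system is given in brackets.
\begin{enumerate}[(a)]
\item Any $z\in\Z^n$ whose number $j$ of odd coordinates is not $1$ or $n-1$ \ [$D_j\oplus D_{n-j}$].
\item For $n=8$, any $z\in E_8$. Modulo $2E_8$ we may assume that $\abs z^2$ is $0$, $2$ or $4$ \ [$E_8$, $E_7\oplus A_1$ or $D_8$].
\item For $n=8$, any $z\in\frac23\omega+2E_8$, where $\omega\in\set{\pm1}^8$ has an odd number of minus signs \ [$A_8$].
\end{enumerate}

Let $y'=(y_1,\dotsc,y_8)$, $\tau=\sum_{i\le8}K_{ii}$, $\delta_i=\dist(y_i,\Z)$ and $u=\min_{i\le8}\delta_i$. For both values of $n$, (b) and (c) apply to $y'$ and the upper left $8\times8$ block of $K$. We claim that
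\begin{equation}\label{eq:tau}
\tau\le\dist(y',E_8)^2\le1,\qquad\tau\le\sum_{i\le8}\left(\tfrac12-\delta_i\right)^2+2u,\qquad\tau\le\sum_{i\le8}\left(\tfrac23-\delta_i\right)^2.
\end{equation}
The first bound holds because $E_8$ has covering radius $1$ \cite[Chapter 4]{CS}. Let $\zeta$ be a point of $(\Z+\frac12)^8$ closest to $y'$. If $\zeta\in E_8$, the other two bounds follow from (b). Otherwise, moving one coordinate of $\zeta$ by $1$ gives a point of $E_8$, and this yields the second bound. Also $\zeta=\frac12\omega+2\zeta'$ with $\zeta'\in\Z^8$ and $\omega$ as in (c), and one of $\zeta'$ and $\zeta'+\frac12\omega$ lies in $E_8$. So $\zeta\equiv\pm\frac12\omega$ modulo $2E_8$, and a point of type (c) differs from $\zeta$ by $\frac16$ in each coordinate. This gives the third bound.

\subsection{Proof of Lemma \ref{lem:trace} for $n=8$}

Suppose that $\tr K\ge1$. By \eqref{eq:tau}, $y$ is a deep hole of $E_8$. After an automorphism, $y\in e_1+E_8$ \cite[Chapter 4]{CS}. The third bound in \eqref{eq:tau} excludes $y\in(\Z+\frac12)^8$, so $y\in\Z^8$. By (a), $y$ has one or seven odd coordinates. Modulo $(1,\dotsc,1)$ and $2D_8$ it is then $\pm e_i$, which is equivalent to $y^{(8)}$. \qed

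\subsection{Proof of Lemma \ref{lem:trace} for $n=9$}

Suppose that $\tr K\ge\frac43$. Put $p=\delta_9$, $c=\max_{i\le9}\delta_i$ and $W=\sum_{i\le8}\delta_i^2$, and let $z\in\Z^9$ be closest to $y$. If $z$ is not of type (a), it becomes so when any one coordinate is moved by $1$. So \eqref{eq:good} gives $\tr K\le W+p^2+1-2c$, whence
\begin{equation}\label{eq:W}
8c^2\ge W\ge\tfrac13+2c-p^2\ge\tfrac13+2c-c^2 .
\end{equation}
It follows that $c\ge\frac13$ and $W\ge\frac89$, and that $W=\frac89$ only if $\delta_1=\dotso=\delta_9=\frac13$.

For $i\le8$, the constraints at $e_i\pm e_9$ give $K_{ii}+K_{99}\le\beta_i$, where
\[
\beta_i=\begin{cases}\delta_i^2+p^2&\text{if $z_i-z_9$ is even},\\ \delta_i^2+p^2+1-2\max(\delta_i,p)&\text{if $z_i-z_9$ is odd}.\end{cases}
\]
The second expression is an upper bound for $\beta_i$ in both cases. If $\beta$ is the mean of the $\beta_i$, then
\begin{equation}\label{eq:beta}
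\tfrac43\le\tr K\le\tfrac78\tau+\beta .
\end{equation}

\emph{Step 1: $\beta\le\frac59$, and hence $\tau\ge\frac89$.} If $p\ge\frac13$, each $\beta_i$ is at most the maximum of $(1-r)^2+r^2$ on $[\frac13,\frac12]$, which is $\frac59$. If $p\le\frac13$, we use $\max(\delta_i,p)\ge(\delta_i^2+pc)/(p+c)$ and \eqref{eq:W} to get
\[
(p+c)\left(\beta-\tfrac59\right)\le(p+c)\left(p^2+\tfrac49\right)-2pc-\tfrac18\left(\tfrac13+2c-p^2\right)(2-p-c).
\]
The right-hand side is convex in each variable separately for $(p,c)\in[0,\frac13]\times[\frac13,\frac12]$. Its values at the corners $(0,\frac13)$, $(0,\frac12)$, $(\frac13,\frac13)$, $(\frac13,\frac12)$ are $-\frac{13}{216}$, $-\frac1{36}$, $0$, $-\frac7{144}$. So it is nonpositive.

\smallskip
\emph{Step 2: all $\delta_i$ equal $\frac13$.} It suffices to show that $W\le\frac89$. If $u\ge\frac13$, the third bound in \eqref{eq:tau} forces $\delta_1=\dotso=\delta_8=\frac13$. Suppose that $u\le\frac13$. The second bound in \eqref{eq:tau} gives $\sum_{i\le8}\delta_i\le W+\frac{10}9+2u$, while $u\le\delta_i\le c$ gives $(c+u)\sum_{i\le8}\delta_i\ge W+8cu$. Therefore the convex function
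\[
g(r)=(c+r)\left(W+\tfrac{10}9+2r\right)-W-8cr
\]
is nonnegative at $u$, hence at $0$ or at $\frac13$. If $g(0)\ge0$, then $W\le\frac{20}9c\le\frac{10}9$, and \eqref{eq:W} gives $p^2\ge\frac29$. Then $\beta\le\frac W8+(1-p)^2<0.42$, which contradicts \eqref{eq:beta} because $\tau\le1$. So $g(\frac13)=(\frac23-c)(\frac89-W)$ is nonnegative, as required.

\smallskip
\emph{Step 3: the signs.} Now \eqref{eq:tau} gives $\tau=\frac89$, and \eqref{eq:beta} gives $\beta=\frac59$. So $z_i-z_9$ is odd for every $i\le8$. Up to equivalence,
\[
y=\left(\tfrac13,\dotsc,\tfrac13,y_8,\tfrac23\right),\qquad y_8\in\set{-\tfrac13,\tfrac13,\tfrac53,\tfrac73}.
\]
If $y_8$ is $\frac13$ or $\frac73$, then $\tau\le\dist(y',E_8)^2\le\frac29$. If $y_8=\frac53$, then $y'=(1,\dotsc,1)+\frac23(-1,\dotsc,-1,1)$ is of type (c), so $\tau\le0$. This leaves $y=y^{(9)}$. \qed

\section{Lattice points outside planks}\label{sec:planks}

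\subsection{A spectral criterion for lattice points}

\begin{lem}\label{lem:criterion}
Let $L\subset\R^n$ be a lattice, and let $Q$ be a positive definite quadratic form with $Q\ge1$ on $L\setminus\set0$. Let $\psi$ be a real, compactly supported Lipschitz function that vanishes outside a convex set $\Omega$. If
\[
\int Q(\nabla\psi)<\pi^2\int\psi^2,
\]
then $\Omega$ meets every translate of $L^*$.
\end{lem}

\begin{proof}
Translating $\Omega$ and $\psi$, it is enough to find a point of $L^*$ in $\Omega$. On the torus $\R^n/L^*$ define
\[
f_\pm(\xi)=\Big(\sum_{\zeta\in L^*}\psi\big(\pm2(\xi+\zeta)\big)^2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality gives $\int Q(\nabla f_\pm)<4\pi^2\int f_\pm^2$. If $f_+f_-$ vanished identically, every nonzero linear combination $f$ of $f_+$ and $f_-$ would satisfy the same inequality. One such combination has mean zero, and its Fourier series gives $\int Q(\nabla f)\ge4\pi^2\int f^2$, a contradiction. So there are $\xi\in\R^n$ and $\zeta,\zeta'\in L^*$ such that $2(\xi+\zeta)$ and $-2(\xi+\zeta')$ lie in $\Omega$. Their midpoint $\zeta-\zeta'$ lies in $\Omega\cap L^*$.
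\end{proof}

\subsection{Proof of Theorem \ref{thm:planks}}

We work with $L\oplus\frac2\sigma\Z^3\subset\R^{n+3}$ in place of $L$. This preserves (i), and the point $\xi$ that we find can be projected back to $\R^n$. Put
\[
b=\frac{n+1}2\ge1,\qquad A=\sum_ia_i,\qquad\alpha=\frac\sigma R,\qquad\theta_i=\frac{(a_i-1)\alpha}2,\qquad u_i=\frac{\ell_i}{\abs{\ell_i}} .
\]
By (ii), $A+b<\pi/\alpha$.

\smallskip
\emph{Step 1: a nodal domain outside the zones.} On the unit sphere of $\R^{n+3}$, consider
\[
P(u)=\prod_i\prod_{j=0}^{a_i-1}\big(u\cdot u_i-\sin(j\alpha-\theta_i)\big).
\]
This is a sum of spherical harmonics of degree at most $A$, so $\int\abs{\nabla P}^2\le A(A+2b)\int P^2$. Hence there is a component $U$ of $\set{P\ne0}$ for which the Lipschitz function $f=P\mathbf 1_U$ satisfies
\begin{equation}\label{eq:nodal}
\int\abs{\nabla f}^2\le A(A+2b)\int f^2 .
\end{equation}

Fix $i$ and let $\theta=\arcsin(u\cdot u_i)$ be the latitude, in terms of which the spherical measure has density $\cos^{2b}\theta$. Suppose that $U$ lies between two consecutive latitudes $j\alpha-\theta_i$. On each meridian put $g=f\cos^b\theta$. This function vanishes outside an interval of length $\alpha$. Integration by parts gives
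\[
\int(\partial_\theta f)^2\cos^{2b}\theta\de\theta=\int\Big(g'^2+\big(b(b-1)\tan^2\theta-b\big)g^2\Big)\de\theta\ge\Big(\frac{\pi^2}{\alpha^2}-b\Big)\int g^2\de\theta .
\]
Since $\pi^2/\alpha^2-b>(A+b)^2-b\ge A(A+2b)$, integrating over the meridians contradicts \eqref{eq:nodal}. So $U$ lies in one of the two polar caps. After changing the signs of some of the $\ell_i$, condition (iii) gives
\begin{equation}\label{eq:caps}
R\,u\cdot\ell_i>R\abs{\ell_i}\sin\theta_i\ge h_i\qquad\text{for all $u\in U$ and all $i$.}
\end{equation}

\emph{Step 2: extension to a shell.} Let $D=\eps R/2$, and let $\chi(t)=\sqrt2\sin\pi t$ on $[0,1]$, with $\chi=0$ elsewhere. In polar coordinates, set
\[
\Phi(ru)=r^{-b-1/2}\,\chi\Big(\frac{r-R}D\Big)f(u).
\]
Separating variables and using \eqref{eq:nodal},
\begin{equation}\label{eq:shell}
\frac{\int\abs{\nabla\Phi}^2}{\int\Phi^2}\le\frac{\pi^2}{D^2}+\frac{A(A+2b)+b^2-\frac14}{R^2}\le\frac{\pi^2}{D^2}+\frac{\pi^2}{\sigma^2}.
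\end{equation}

\emph{Step 3: the short vectors.} To allow for the short vectors of $L$, we spread $\Phi$ in one fixed direction. Choose $u_0\in U$, put $\eta=Du_0$, and let
\[
\psi(\xi)=\Big(\int_\R\Phi(\xi-t\eta)^2\chi(t)^2\de t\Big)^{1/2}.
\]
Then $\psi$ is Lipschitz and $\int\psi^2=\int\Phi^2$. By the Cauchy--Schwarz inequality, $\int\abs{\nabla\psi}^2\le\int\abs{\nabla\Phi}^2$. A derivative in the direction $\eta$ can instead be moved onto $\chi$, and the same inequality then gives
\[
\int(\eta\cdot\nabla\psi)^2\le\int\chi'^2\int\Phi^2=\pi^2\int\psi^2 .
\]
By \eqref{eq:caps}, $\psi$ vanishes outside the convex set
\[
\Omega=\set{\xi:\abs\xi<(1+\eps)R,\ \ \xi\cdot\ell_i>h_i\text{ for all }i}.
\]

By (i) and \eqref{eq:caps}, every nonzero lattice vector $\ell$ shorter than $(1+\eps)/\sigma$ satisfies $\abs{\eta\cdot\ell}\ge\eps M/2$. So the form
\[
Q(x)=\frac{\sigma^2\abs x^2}{(1+\eps)^2}+\frac{4(\eta\cdot x)^2}{\eps^2M^2}
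\]
is at least $1$ at all nonzero lattice vectors. Using \eqref{eq:shell} and $D\ge\eps M\sigma/2$, we get
\[
\int Q(\nabla\psi)\le\pi^2\left(\frac1{(1+\eps)^2}+\frac8{\eps^2M^2}\right)\int\psi^2 .
\]
The factor in parentheses is less than $1$ once $M$ is large in terms of $\eps$ alone. By Lemma \ref{lem:criterion}, $\Omega$ meets every translate of the dual lattice. \qed

\begin{thebibliography}{99}

\bibitem{AF} P. R. S. Antunes and P. Freitas, \emph{Optimal spectral rectangles and lattice ellipses}, Proc. R. Soc. A \textbf{469} (2013), 20120492.

\bibitem{Ball} K. Ball, \emph{A lower bound for the optimal density of lattice packings}, Internat. Math. Res. Notices (1992), no. 10, 217--221.

\bibitem{BS} A. Balog and E. Szemer\'edi, \emph{A statistical theorem of set addition}, Combinatorica \textbf{14} (1994), 263--268.

\bibitem{Bang} T. Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

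\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1997.

\bibitem{CK} H. Cohn and A. Kumar, \emph{Optimality and uniqueness of the Leech lattice among lattices}, Ann. of Math. \textbf{170} (2009), 1003--1050.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{DSvW} M. Dutour Sikiri\'c and W. van Woerden, \emph{The lattice packing problem in dimension 9 by Voronoi's algorithm}, arXiv:2508.20719.

\bibitem{GL} K. Gittins and S. Larson, \emph{Asymptotic behaviour of cuboids optimising Laplacian eigenvalues}, Integral Equations Operator Theory \textbf{89} (2017), 607--629.

\bibitem{GKP} A. Glazyrin, R. Karasev and A. Polyanskii, \emph{Covering by planks and avoiding zeros of polynomials}, Int. Math. Res. Not. (2023).

\bibitem{JP} Z. Jiang and A. Polyanskii, \emph{Proof of L\'aszl\'o Fejes T\'oth's zone conjecture}, Geom. Funct. Anal. \textbf{27} (2017), 1367--1377.

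\bibitem{KLO} C.-Y. Kao, R. Lai and B. Osting, \emph{Maximization of Laplace--Beltrami eigenvalues on closed Riemannian surfaces}, ESAIM Control Optim. Calc. Var. \textbf{23} (2017), 685--720.

\bibitem{KOT} C.-Y. Kao, B. Osting and J. C. Turner, \emph{Flat tori with large Laplacian eigenvalues in dimensions up to eight}, arXiv:2202.08351.

\bibitem{Lagace} J. Lagac\'e, \emph{Eigenvalue optimisation on flat tori and lattice points in anisotropically expanding domains}, Canad. J. Math. \textbf{72} (2020), 967--987; arXiv:1809.01469.

\bibitem{Martinet} J. Martinet, \emph{Perfect lattices in Euclidean spaces}, Springer, 2003.

\bibitem{Mordell} L. J. Mordell, \emph{Observation on the minimum of a positive quadratic form in eight variables}, J. London Math. Soc. \textbf{19} (1944), 3--6.

\bibitem{OM} O. Ortega-Moreno, \emph{An optimal plank theorem}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1225--1237.

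\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{Yudin} V. A. Yudin, \emph{Two extremal problems for trigonometric polynomials}, Sb. Math. \textbf{187} (1996), 1721--1736.

\end{thebibliography}

\end{document}
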